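# Finite index arboreal representations in random quadratic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma$ be a random sequence of elements of $S=\{x^2+c_1,\dots,x^2+c_s\}$. Doyle, Healey, Hindes and Jones showed that the arboreal representation of $\gamma$ is big with positive probability for most large sets over $\mathbb Z[t]$, and they conjectured an analogue over $\mathbb Q$. For every non-constant set over $\mathbb Z[t]$, we prove that this probability is positive exactly when $S$ has an irreducible member. We also show that the representation almost surely has finite index unless the orbit of $0$ satisfies a relation. Both statements hold unconditionally over $\mathbb Z$ once the entropy of the underlying measure exceeds an absolute constant.

## 1. Introduction

Let $K=\mathbb Q$ or $\mathbb Q(t)$, and let $S=\{x^2+c_1,\dots,x^2+c_s\}$ for $s\ge2$ distinct $c_i\in K$. Write $M_S$ for the monoid that $S$ generates under composition. For $\gamma=(\theta_n)_{n\ge1}\in S^{\mathbb N}$, put $\gamma_n=\theta_1\circ\dots\circ\theta_n$, and let $K_n=K_n(\gamma)$ be its splitting field. Call $\gamma$ *separable* if every $\gamma_n$ is separable. In that case the roots of the $\gamma_n$ form a binary tree $T_\gamma$, and the Galois action gives the *arboreal representation* $G_{\gamma,K}\le\operatorname{Aut}(T_\gamma)$.

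Level $n$ is *maximal* if $[K_n:K_{n-1}]=2^{2^{n-1}}$. Thus $G_{\gamma,K}$ has finite index precisely when all large levels are maximal. The sequence is *stable* if every $\gamma_n$ is irreducible, and *eventually stable* if the number of irreducible factors of $\gamma_n$ is bounded. As in [DHHJ], $\operatorname{BigArb}(S,K)$ is the set of stable sequences with infinitely many maximal levels. Throughout, $\nu$ is a strictly positive probability measure on $S$, and $\gamma$ has law $\bar\nu=\nu^{\mathbb N}$.

Doyle, Healey, Hindes and Jones [DHHJ, Theorem 1.3] studied the family $\mathcal S(d,s,B)$ of sets whose $c_i\in\mathbb Z[t]$ have degree at most $d$ and coefficients bounded by $B$. Using a congruence condition modulo $2$, they bounded from below the proportion of sets with $\bar\nu(\operatorname{BigArb}(S,K))>0$. For even $d$ their asymptotic bound is $1-(1-2^{-d/2-1})^s$. They conjectured that $\bar\nu(\operatorname{BigArb}(S,\mathbb Q))>0$ whenever $s\ge3$ and two members of $S$ are irreducible [DHHJ, Conjecture 1.2]. They also left open which obstructions to finite index exist beyond finite orbit points.

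Since then, stability has been shown to have positive probability for sets over $\mathbb Z$ with two irreducible members [HJY], and then with one [HJK+]. Doyle and Hindes [DH, Theorem 1.14] obtained big representations for suitable sets of maps $x^d+c$ of large degree $d>12$, assuming $abc$ in the number field case. For $d=2$ we know of no earlier result, conditional or not, giving big representations with positive probability over $\mathbb Q$.

To state our results, call level $n$ *fresh* if $\gamma_n(0)\ne\gamma_m(0)$ for all $1\le m<n$. Say that $S$ has a *critical relation* if $u(w(0))=u(0)$ for some $u,w\in M_S$ with $w\neq\mathrm{id}$. For instance, any set containing $x^2-4$ and $x^2+2$ has one, while a set of real polynomials with all $c_i>0$ has none.

**Theorem 1.1.** *Let $K=\mathbb Q(t)$, and let the $c_i\in\mathbb Z[t]$ be not all constant. Then the following statements hold:*

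1. *For almost every separable $\gamma$, infinitely many levels are fresh, and all sufficiently large fresh levels are maximal.*
2. *$\bar\nu(\operatorname{BigArb}(S,K))>0$ if and only if $S$ contains an irreducible polynomial.*
3. *The probability that $\gamma$ is separable and $[\operatorname{Aut}(T_\gamma):G_{\gamma,K}]<\infty$ is $0$ if $S$ has a critical relation, and $1$ otherwise.*

In particular, the proportion above tends to $1$ without letting $s$ grow.

**Corollary 1.2.** *Fix $d\ge1$ and $s\ge2$. As $B\to\infty$, a proportion $1-o(1)$ of the sets in $\mathcal S(d,s,B)$ give, for every $\nu$, big representations with positive probability and finite index representations with probability one.*

Over $\mathbb Q$ we need enough randomness, measured by the entropy $H(\nu)=-\sum_{\phi\in S}\nu(\phi)\log_2\nu(\phi)$. No unproved hypothesis is used.

**Theorem 1.3.** *Let $K=\mathbb Q$ and $H(\nu)\ge6000$. If all $c_i\in\mathbb Z$, then statements (1)–(3) of Theorem 1.1 hold. For arbitrary $c_i\in\mathbb Q$, statement (1) holds for almost every separable, eventually stable $\gamma$.*

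For bigness alone, much smaller sets suffice.

**Theorem 1.4.** *Let $K=\mathbb Q$, let $s\ge29$, and let $\nu$ be uniform. Assume that $w(0)\ne0$ for all $w\in M_S\setminus\{\mathrm{id}\}$. Then almost every stable sequence lies in $\operatorname{BigArb}(S,\mathbb Q)$. If moreover all $c_i\in\mathbb Z$ and $S$ contains an irreducible polynomial, then $\bar\nu(\operatorname{BigArb}(S,\mathbb Q))>0$.*

*Remark 1.* These results apply to $S=\{x^2+1,\dots,x^2+s\}$ with the uniform measure. It gives big representations with positive probability when $s\ge29$, and finite index almost surely when $s\ge2^{6000}$. We have not optimized the constants.

*Remark 2.* We do not prove the whole of [DHHJ, Conjecture 1.2]. Measures of small entropy remain open. For non-integral sets, our theorems leave open whether stability itself has positive probability; compare [HJK+, Conjecture 1.5].

The proofs look for a primitive prime divisor of $\gamma_n(0)$ of odd valuation, following Stoll [St] and Jones [J]. We vary the outermost maps of $\gamma_n$ while holding the inner ones fixed. An auxiliary plane curve then confines the primes that $\gamma_n(0)$ shares with earlier terms to a small set. Over $\mathbb Q$, Runge's method shows that this set rarely contains all the primes of odd valuation, and this replaces the $abc$ conjecture.

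The paper is arranged as follows. Section 2 reduces Theorems 1.1 and 1.3 to one probability estimate, and Section 3 constructs the auxiliary curve. The estimate is proved over $\mathbb Z[t]$ in Section 4 and over $\mathbb Q$ in Section 6. Section 5 contains the Diophantine tools over $\mathbb Q$ and the proof of Theorem 1.4.

## 2. Stability and maximality tools

We call elements of $S$ *letters* and elements of $M_S$ *words*, and we write composition as juxtaposition. Suppose that two words of length $j$, read from the inside, first differ at the $i$th letter, where they have $x^2+c$ and $x^2+\tilde c$. Then
$$w-\tilde w=2^{j-i}(c-\tilde c)\,x^{2^j-2^i}+\text{lower terms}.\tag{2.1}$$
Put $x_{k,m}=\theta_{k+1}\cdots\theta_m(0)$, with $x_{m,m}=0$. Implied constants may depend on $S$, $\nu$ and the word $u$ fixed below.

Let $\mathcal O=\mathbb Z$ or $\mathbb Q[t]$. For a prime $p$ of $\mathcal O$, set $N_p=\log p$ or $\deg p$ respectively. Fix a place of $\overline K$ above each $p$; congruences refer to that place. If $h$ is the logarithmic height and $\xi\in\overline K^{\times}$, then
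$$\sum_{p\,:\,\xi\equiv0}N_p\le[K(\xi):K]\,h(\xi).\tag{2.2}$$

We next define a finite set of places $V$ and a radius $R$.

- Over $\mathbb Q$, let $V$ consist of $\infty$, $2$, and the primes at which some $c_i$ is not integral or some $c_i-c_j$ with $i\ne j$ is not a unit. Choose $R\ge4$ with $R\ge|c_i|_v$ for all $i$ and all $v\in V$.
- Over $\mathbb Q(t)$, let $V=\{\infty\}$, $\delta=\max\deg c_i$ and $R=|t|_\infty^{\delta/2}$.

Let $\mathcal B\subset\overline K$ be the set of elements that have absolute value at most $R$ at all places above $V$ and are integral elsewhere. It has bounded height, and every letter preserves its complement. Hence it contains the roots of every word. For $y\in K$, put $\|y\|=\max_{v\in V}\log|y|_v$.

**Lemma 2.1.** *Assume that $K=\mathbb Q(t)$ or $s\ge3$. A random word of length $r$ sends $0$ into $\mathcal B$ with probability exponentially small in $r$. We always have $h(x_{k,m})\ll2^{m-k}$. If $x_{m-r,m}\notin\mathcal B$ and $k\le m-r$, then $\|x_{k,m}\|\gg2^{m-k-r}$.*

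*Proof.* Over $\mathbb Q$, the set $\mathcal B\cap\mathbb Q$ is finite. Since $s\ge3$, the orbit of $0$ contains no point with finite orbit [DHHJ, Theorem 1.1(1)]. So from every point of that orbit, some word of bounded length leads out of $\mathcal B$.

Over $\mathbb Q(t)$, if all $c_i$ have degree $\delta$, then every letter sends $0$ out of $\mathcal B$. Otherwise each $y\in\mathcal B\cap\mathbb Q[t]$ is sent to an element of degree $\delta$ by some letter.

This proves the first claim. The others follow from $h(\theta(y))\le2h(y)+O(1)$ and the growth of $|\theta(y)|_v$ when $|y|_v>R$: it is at least $|y|_v^2/2$ over $\mathbb Q$, and equals $|y|_v^2$ over $\mathbb Q(t)$. ∎

The next argument is a random variant of the local method of Jones and Levy [JL].

**Lemma 2.2.** *If all $c_i\in\mathbb Z$ and $\max|c_i|\ge3$, then almost every $\gamma$ is eventually stable. The same holds in the setting of Theorem 1.1.*

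*Proof.* Each letter at least halves $2$-adic distances within a residue class of $\mathbb Z_2$. Hence $\Lambda(\gamma)=\bigcap_n\gamma_n(\mathbb Z_2)$ has at most two points. Put $q(y)=\mathbb P(y\in\Lambda(\gamma))$, so that $\sum_yq(y)\le2$. By compactness, $\Lambda(\gamma)$ is the image under $\gamma_k$ of the corresponding set for the shifted sequence. Therefore
$$q(0)\le\sum_yq(y)\,\mathbb P(\gamma_k(y)=0).$$
The state $0$ is transient for the Markov chain $y\mapsto\theta(y)$, because the chain never returns after moving to a $c_i$ of largest absolute value. Letting $k\to\infty$ gives $q(0)=0$.

So almost surely $0\notin\gamma_k(\mathbb Z_2)$ for some $k$. Then $v_2(\gamma_n(y))$ is bounded for $n\ge k$ and $y\in\mathbb Z_2$. Now $\gamma_n\equiv(x+b)^{2^n}\pmod2$ for some $b\in\{0,1\}$, so every monic irreducible factor of $\gamma_n$ takes an even value at $b$. This bounds the number of factors.

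Over $\mathbb Z[t]$, specialize $t$ to an integer at which some $|c_i|\ge3$. Specialization cannot decrease the number of factors. ∎

We will use the standard formula $\operatorname{disc}\gamma_n=\pm2^{2^n}(\operatorname{disc}\gamma_{n-1})^2\gamma_n(0)$, whose sign is $+$ for $n\ge2$.

**Lemma 2.3.** *Let $\gamma_n$ be separable and put $c=\theta_n(0)$. Suppose that for every monic irreducible factor $f$ of $\gamma_{n-1}$ there is a prime $p\notin V$ with $p\nmid\operatorname{disc}\gamma_{n-1}$ and $v_p(f(c))$ odd. Then level $n$ is maximal.*

*Proof.* Such a prime is unramified in $K_{n-1}$. At a prime above it, exactly one root $\alpha$ of $\gamma_{n-1}$ is congruent to $c$. This $\alpha$ is a root of $f$, and $\alpha-c$ has odd valuation. After conjugating, we find for every root $\alpha$ a valuation that is odd on $\alpha-c$ and zero on the other differences. So the $2^{n-1}$ differences are independent modulo squares in $K_{n-1}$. ∎

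Now fix a separable word $u$ whose monic irreducible factors are all even polynomials, and let $f$ be one of these factors. Let $\Sigma_u$ consist of the primes in $V$ and those dividing $\operatorname{disc}u$. Call a word $g$ *admissible* if $f'g$ is irreducible for every irreducible factor $f'$ of $u$. Initial segments of admissible words are admissible.

If $g\ne\tilde g$ are admissible and of equal length, then $ug$ and $u\tilde g$ are coprime. Indeed, when $G$ is monic and even, the polynomial $G(x^2+c)$ determines $c$ and $G$, so $f'g$ determines $g$ once its length is known.

Let $\mathcal E_n$ be the event that all of the following hold:

- $\gamma_n$ is admissible;
- $x_{0,n}\ne x_{0,m}$ for $0\le m<n$;
- every $p\notin\Sigma_u$ with $v_p(f(x_{0,n}))$ odd divides $u(x_{0,m})$ for some $0\le m<n$.

**Proposition 2.4.** *In the setting of Theorem 1.1 or Theorem 1.3, $\mathbb P(\mathcal E_n)$ is exponentially small in $n$.*

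*Proof of Theorems 1.1 and 1.3, given Proposition 2.4.* Let $\gamma$ be separable and eventually stable. For large $N$, the word $u=\gamma_N$ has only even irreducible factors, and all initial segments of the shifted sequence are admissible. There are countably many pairs $(u,f)$. By Borel–Cantelli, almost surely each event $\mathcal E_n$ fails for the shifted sequence once $n$ is large. The discriminant formula and Lemma 2.3 then show that all large fresh levels are maximal. Lemma 2.1 gives $\|\gamma_n(0)\|\to\infty$ almost surely, so infinitely many levels are fresh. Together with Lemma 2.2, this proves (1).

In (2), an irreducible member is clearly necessary. Conversely, if a set over $\mathbb Z$ has an irreducible member, then there is a word $u$ such that $uw$ is irreducible for every word $w$ [HJK+, Theorem 1.4]. So stability has positive probability, and (1) applies. Over $\mathbb Z[t]$, first use Hilbert irreducibility to specialize $t$ so that the $c_i$ stay distinct and one member stays irreducible.

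For (3), suppose that there is no critical relation. Then the values $0,\gamma_1(0),\gamma_2(0),\dots$ are distinct, so $\gamma$ is separable and every level is fresh. If instead $uw(0)=u(0)$, then the string $uw$ almost surely occurs infinitely often in $\gamma$. Each late occurrence gives $\gamma_n(0)=\gamma_m(0)$ with $2\le m<n$. The discriminant formula makes this value a square in $K_{n-1}$. It is also the product of the elements $\alpha-\theta_n(0)$ over the roots $\alpha$ of $\gamma_{n-1}$, so level $n$ is not maximal. ∎

*Proof of Corollary 1.2.* For a proportion $1-o(1)$ of the sets, every $c_i$ has degree $d$ and no $-c_i$ is a square. Then $\deg w(0)=2^{j-1}d$ for words of length $j\ge1$, which rules out critical relations. ∎

## 3. Common prime divisors and plane curves

Let $g$ be a random word of length $k$, with any law, and put $D=2^k\deg u$. A *root pair* of a polynomial is a point of $\overline K^2$ both of whose coordinates are roots. For $z=(z_1,z_2)\in\overline K^2$ and $p\notin V$, put $h(z)=\max h(z_i)$ and
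$$\varphi_p(z)=\mathbb P\big(g\text{ is admissible},\ ug(z_1)\ne0,\ ug(z_1)\equiv ug(z_2)\equiv0\big).$$
Let $\Sigma(M)$ be the set of $p\notin V$ for which some $y\in\overline K$ satisfies $\mathbb P(g\text{ is admissible},\ ug(y)\equiv0)>1/M$.

**Lemma 3.1.** *Suppose that each value of $g$ has probability at most $1/(2M^2)$, where $M$ is a positive integer. Then $\sum_{p\in\Sigma(M)}N_p\ll D^2M^2$. Moreover, there is a random nonzero $Q\in\mathcal O[X,Y]$, whose degree and coefficient heights are $O(D\sqrt M)$, such that for every $z$,*
$$\sum_{p\notin V\cup\Sigma(M)}\varphi_p(z)N_p\ll D\,[K(z):K]\,(1+h(z))\big(M^{-1/2}+\mathbb P(Q(z)=0)\big).$$

*Proof.* Let $p\in\Sigma(M)$. With probability at least $1/(2M^2)$, two independent copies $g,\tilde g$ are distinct and admissible, and $p$ divides $\operatorname{Res}(ug,u\tilde g)$. This resultant is nonzero and has height $O(D^2)$, which gives the first claim.

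Next take independent copies $g_1,\dots,g_M$, and put $E=\lceil D\sqrt{2M}\rceil$. We seek $Q$ of degree at most $E$ in each variable, lying in the ideal $(ug_i(X),ug_i(Y))$ for every admissible $g_i$. This is a system of at most $MD^2$ linear equations in more than $2MD^2$ unknowns. Since the roots lie in $\mathcal B$, its coefficients have height $O(E)$ after clearing denominators. Siegel's lemma, or a dimension count over $\mathbb Q[t]$, gives a nonzero solution of height $O(E)$.

Say that $p$ is *hit* if some $g_i$ satisfies the event defining $\varphi_p(z)$. For $p\notin\Sigma(M)$, this has probability at least $M\varphi_p(z)/2$. If $p$ is hit, then $z$ is congruent to a root pair of $ug_i$, so $Q(z)\equiv0$. When $Q(z)\ne0$, (2.2) bounds the total weight of the hit primes by $O(E[K(z):K](1+h(z)))$. In every case, applying (2.2) to the nonzero values $ug_i(z_1)$ gives the bound $O(MD[K(z):K](1+h(z)))$. Take expectations and divide by $M$. ∎

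We always take $Q$ independent of $\gamma$. The next two lemmas will control $\mathbb P(Q(z)=0)$. For a word $w$, put $\Phi_w(X,Y)=(w(X),w(Y))$. Closures of curves are taken in $\mathbb P^1\times\mathbb P^1$.

**Lemma 3.2.** *Let $C,C'$ be irreducible plane curves over $\overline K$, with $C$ not the diagonal. Let $W$ be the set of words of length $j$ satisfying $\Phi_w(C')=C$.*

1. *If the closure of $C$ contains $(\infty,\infty)$, then $\#W\le s^2\deg C$.*
2. *Otherwise, there is a $\beta\in\overline K$ such that $w(\beta)$ takes at most $\deg C$ values for $w\in W$.*

*Proof.* Assume that $W$ is nonempty. In case (2), $C'$ has a point at infinity, say $(\infty,\beta)$, with $\beta$ finite. Its image $(\infty,w(\beta))$ is one of at most $\deg C$ such points of $C$.

In case (1), $C'$ has a branch $(y,y')$ at $(\infty,\infty)$. Here $y'\sim\lambda y^\sigma$ is a Puiseux series in $1/y$, with $\sigma>0$, and $\sim$ denotes equality of leading terms. Each $w\in W$ satisfies $w(y')=G(w(y))$, where $G$ is one of the at most $\deg C$ Puiseux roots of the equation of $C$. We fix $G$ and show that at most $s^2$ words belong to it.

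Let $w\neq\tilde w$ belong to $G$ and first differ at the $i$th letter from the inside. Put $X=w(y)$ and $\tilde X=\tilde w(y)$. Since $X\sim\tilde X$,
$$\frac{G(X)-G(\tilde X)}{G(X)}\sim\sigma\,\frac{X-\tilde X}{X}.$$
By (2.1), this says $(y/y')^{2^i}\sim\sigma$. Hence $\sigma=1$, and $\lambda$ has order $2^k$ for some $k\le i$. So all words belonging to $G$ share their innermost $k-1$ letters. If $k\geq1$, fix the $k$th letter too, in one of $s$ ways.

Applying the common inner word takes $(y,y')$ to a pair $(Y,Y+\Delta)$ with $\Delta/Y=o(1)$. Since $C$ is not the diagonal, $G_1(X):=G(X)-X\sim aX^\mu$ for some $a\ne0$, and $\Delta\ne0$. For any two of the remaining words,
$$\frac{G_1(X)-G_1(\tilde X)}{G_1(X)}=(\mu+o(1))\frac{X-\tilde X}{X}.$$
On the other hand, expand the outer parts of $w$ and $w-\tilde w$ to first order in $\Delta$. By (2.1), the same formula holds with $1-2^{i-j}$ in place of $\mu$. Thus $G$ determines $i$. All pairs of remaining words first differ at the same position, so there are at most $s$ such words. ∎

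**Lemma 3.3.** *Let $\Gamma$ be a random plane curve of degree at most $E$, and let $z$ be an independent random point, possibly undefined. Suppose that each irreducible curve lies in $\Gamma$ with probability at most $\eta_0$, and that each point equals $z$ with probability at most $\eta_1$. Then $\mathbb P(z\in\Gamma)^2\le\eta_0+E^2\eta_1$.*

*Proof.* Let $\Gamma'$ be an independent copy of $\Gamma$. By Cauchy–Schwarz, $\mathbb P(z\in\Gamma)^2\le\mathbb P(z\in\Gamma\cap\Gamma')$. Given $z$ and $\Gamma$, select a component of $\Gamma$ through $z$. It lies in $\Gamma'$ with probability at most $\eta_0$. By Bézout's theorem, the components of $\Gamma$ not contained in $\Gamma'$ meet $\Gamma'$ in at most $E^2$ points. ∎

## 4. Arboreal representations over $\mathbb Z[t]$

We begin with a form of Mason's bound for hyperelliptic equations [M].

**Lemma 4.1.** *Let $P\in\mathbb Q[t][X]$ be monic and separable, of degree at least $3$. Let $x\in\mathbb Q[t]$ with $P(x)\ne0$, and let $\Delta$ be the total degree of the primes of odd valuation in $P(x)$. Then $\deg x\ll_P1+\Delta$.*

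*Proof.* Adjoin to $\overline{\mathbb Q}(t)$ the roots $\alpha_i$ of $P$ and the elements $y_i=\sqrt{x-\alpha_i}$ for $i=1,2,3$. The resulting extension has bounded degree. It ramifies only above $\infty$, $\operatorname{disc}P$ and the primes counted by $\Delta$, so its genus $\mathfrak g$ is $O(1+\Delta)$.

For $i\ne j$, the elements $y_i\pm y_j$ are units outside the bounded set $T$ of places above $\infty$ and $\operatorname{disc}P$. By Mason's theorem, non-constant $T$-units with sum $1$ have degree at most $2\mathfrak g-2+\#T$. Apply this to
$$y_1-y_3=(y_1-y_2)+(y_2-y_3)=(y_1+y_2)-(y_2+y_3).$$
Both ratios $(y_1\pm y_2)/(y_1-y_3)$ have degree $O(1+\Delta)$. Hence so do $y_1/y_2$ and $x$. ∎

*Proof of Proposition 2.4 over $\mathbb Z[t]$.* Choose a positive integer $A$ with $\rho:=\max_\phi\nu(\phi)\le2^{-3/A}$. Put
$$k=\lfloor\varepsilon n\rfloor,\quad M=\lfloor2^{k/A}\rfloor,\quad r=\lfloor k/(4A)\rfloor,\quad j=Ak,\quad j'=A(2k+j),$$
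where $\varepsilon>0$ is so small that $k+j+j'\le n/8$. Let $\mathcal G$ be the event that $x_{m-r,m}\notin\mathcal B$ for all $n/2\le m\le n$. It depends only on letters beyond position $n/4$, and its complement has exponentially small probability.

Apply Lemma 3.1 to $g=\gamma_k$. Fix $n/2\le m<n$ and put $z=(x_{k,n},x_{k,m})$. We claim that
$$\mathbb P(\mathcal G,\ z_1\ne z_2,\ Q(z)=0)\ll2^{-k/2}.\tag{4.1}$$

Fix $Q$, whose degree and coefficient heights are $O(2^{2k})$. Let $Q_1$ be the product of the factors of $Q$ defining curves whose closures miss $(\infty,\infty)$. The monomial $X^{\deg_XQ_1}Y^{\deg_YQ_1}$ occurs in $Q_1$. On $\mathcal G$, both $z_i$ have degree $\gg2^{n/4}$, so this term dominates and $Q_1(z)\ne0$.

Let $C$ be the union of the remaining components of $Q=0$, other than the diagonal. Apply Lemma 3.3 to $\Gamma=\Phi_w^{-1}(C)$, where $w=\theta_{k+1}\cdots\theta_{k+j}$, and to the point $(x_{k+j,n},x_{k+j,m})$, left undefined off $\mathcal G$. Here $\deg\Gamma\ll2^{2k+j}$, and Lemma 3.2(1) gives $\eta_0\ll2^{2k}\rho^j\le2^{-k}$.

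To bound $\eta_1$, note that distinct words of equal length take distinct values at any $y\in\mathbb Q[t]\setminus\mathcal B$. Indeed, after the first differing letter the two values are distinct, have the same leading term, and have degree greater than $\delta$. Further letters preserve these properties. So $\eta_1\le\rho^{j'}\le2^{-3(2k+j)}$, and (4.1) follows.

Consider the primes outside $\Sigma(M)$ that divide both $u(x_{0,n})$ and $u(x_{0,m})$. By Lemma 3.1 and (4.1), their expected total degree on $\mathcal G\cap\mathcal E_n$ is $O(2^{n-k/(2A)})$. Sum over $m$ and apply Markov's inequality. Outside an event of exponentially small probability, the total is at most $2^{n-3k/(8A)}$.

The primes in $\Sigma_u\cup\Sigma(M)$, and those dividing $u(x_{0,m})$ for some $m<n/2$, contribute a further $O(2^{n/2})$. So on what remains of $\mathcal G\cap\mathcal E_n$, the primes of odd valuation in $f(x_{0,n})$ have total degree $o(2^{n-r})$. However, Lemma 4.1 with $P=f\theta_1$ and $x=x_{1,n}$ shows that this total is $\gg2^{n-r}$. For large $n$ this is a contradiction. ∎

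## 5. Big representations over $\mathbb Q$

From now on, $K=\mathbb Q$. Our substitute for Lemma 4.1 combines Runge's method with linear algebra modulo squares.

**Lemma 5.1.** *There is a constant $C_0$ with the following property. Let $\Sigma$ be a finite set of primes containing those in $V$. Let $x\in\mathbb Q$ be integral outside $V$, with $\|x\|\ge C_0D\,\#\Sigma$. Consider the monic irreducible $P\in\mathbb Q[X]$ of even degree at most $D$ with all roots in $\mathcal B$. At most $2\#\Sigma+2$ of them have $v_p(P(x))$ even for all $p\notin\Sigma$.*

*Proof.* Suppose that there are $2\#\Sigma+3$ such polynomials. The subsets $J$ for which $G_J(x):=\prod_{P\in J}P(x)$ is a square form an $\mathbb F_2$-vector space of dimension greater than $\#V$. Write $\deg G_J=2N$ and
$$\sqrt{G_J(X)}=X^N\sum_{i\ge0}b_iX^{-i},\qquad b_0=1.$$
The $b_i\in\mathbb Q$ are integral outside $V$, and $|b_i|_v\le4^N(4R)^i$ for $v\in V$. So the series converges at $x$ for each $v$ in the nonempty set $V'=\{v\in V:|x|_v\ge8R\}$.

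At each such place, its sum differs by a sign from a chosen rational square root of $G_J(x)$. These signs define a homomorphism from our vector space to $\{\pm1\}^{V'}/\{\pm1\}$. Choose a nonempty $J$ in the kernel. The series then has the same rational value $y$ at every $v\in V'$.

Let $T$ be the polynomial part of the series. The number $y-T(x)$ is integral outside $V$. Its absolute value is at most $e^{O(N)}/|x|_v$ for $v\in V'$, and at most $e^{O(N)}$ for $v\in V\setminus V'$. Since $N\ll D\#\Sigma$, the product formula forces $y=T(x)$ when $C_0$ is large.

Thus $x$ is a root of $G_J-T^2$. This polynomial has height $O(N)$, and it is nonzero because $G_J$ is squarefree. Hence $\|x\|\ll N$, a contradiction. ∎

We also need to know that orbits staying in $\mathcal B$ rarely have a choice of letter. The proof is Fekete's capacity argument.

**Lemma 5.2.** *There are an integer $\tau$ and a finite set $F\subset\mathcal B$ such that, for each $y\in\overline{\mathbb Q}\setminus F$, all words of length at least $\tau$ sending $y$ into $\mathcal B$ have the same innermost letter.*

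*Proof.* It suffices to treat words of length $\tau$. Put $d=2^\tau$. Suppose that $w(y),\tilde w(y)\in\mathcal B$, where $w$ and $\tilde w$ have different innermost letters. Then $y\in\mathcal B$. By (2.1), the monic scalar multiple $P$ of $w-\tilde w$ has degree $d-2$. It satisfies $|P(y_i)|\le C_1/d$ at all complex conjugates $y_1,\dots,y_r$ of $y$, with $C_1$ independent of $\tau$.

Let $\Delta$ be the Vandermonde determinant of the $y_i$. We may compute it using the monic polynomials $X^bP^a$ with $b<d-2$, or the polynomials $X^bw^a$ with $b<d$. These choices give
$$\log|\Delta|_\infty\le\frac{r^2\log(C_1/d)}{2(d-2)}+O_d(r\log 2r),\qquad \log|\Delta|_v\le\frac{r^2\log R}{2d}+O_d(r)$$
for finite $v\in V$. Also $\Delta$ is integral outside $V$. If $d>C_1R^{\#V}$, the product formula bounds $r$. Northcott's theorem then leaves finitely many $y$. ∎

*Proof of Theorem 1.4.* Let $Z_\ell$ be the set of roots of words of length at most $\ell$, including $0$. Let $\Sigma_1$ be the set of primes at which two distinct elements of $Z_{\ell+1}$ are congruent. Taking a discriminant gives $\#\Sigma_1\ll(2s)^{2\ell}$. We first claim that, for $p\notin V\cup\Sigma_1$ and a random word $w$ of length $q\geq1$,
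$$\mathbb P(p\mid w(0))\ll q\,s^{-\ell}.\tag{5.1}$$

Let $0=y_0,\dots,y_q=w(0)$ be the successive images of $0$, and suppose that $y_q\equiv0$. Let $i$ be least such that $y_i,\dots,y_q$ are congruent to elements $\beta_i,\dots,\beta_q$ of $Z_\ell$. Since $p\notin\Sigma_1$, the $\beta$'s form an exact orbit under the same letters, ending at $0$.

We have $i>0$, because $w(0)\ne0$. Minimality then gives $\beta_i\notin Z_{\ell-1}$, and so $\beta_{i+r}\notin Z_{\ell-1-r}$ for $r<\ell$. The elements of $F$ that are roots of words all lie in one fixed set $Z_{\tau'}$, with $\tau'\ge\tau$. Lemma 5.2 therefore shows that $y_i$ determines the next $\ell-\tau'$ letters. Summing over $i$ proves (5.1).

Put $H=\log_2s$. Since $s\ge29$, we have $H>2+2\sqrt2$, or equivalently $4(1+1/H)<H$. We can thus choose $\lambda>1/(H+2)$ and $\varepsilon>0$ such that
$$2(1+1/H)(2\lambda+3\varepsilon)<1-2\lambda-2\varepsilon.$$
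For large $n$, set $b=\lfloor\lambda n\rfloor$, $j=\lfloor(2\lambda+2\varepsilon)n\rfloor$ and $\ell=\lceil(2\lambda+3\varepsilon)n/H\rceil$. Then $\#\Sigma_1\ll2^{n-j}$.

Call $p$ a *return prime* if it divides both $\gamma_k(0)$ and $x_{k,m}$ for some $1\le k<m\le n$. These two numbers are independent and nonzero. By (5.1), the probability that a return prime with $k<j$ lies outside $V\cup\Sigma_1$ is $O(n^22^js^{-\ell})=O(n^22^{-\varepsilon n})$.

Let $\Sigma$ consist of the primes in $V\cup\Sigma_1$, the primes up to $n$, and the primes dividing some $x_{k,m}$ with $j\le k<m\le n$. Then $\#\Sigma\ll2^{n-j}$, and $\Sigma$ is independent of $\gamma_b$. Except with exponentially small probability, Lemma 2.1 gives $\|x_{b,n}\|\gg2^{n-b-\varepsilon n}$, which is much larger than $2^b\#\Sigma$.

By Lemma 5.1, only $O(2^{n-j})$ irreducible choices of $\gamma_b$ then put all primes of odd valuation in $\gamma_n(0)$ into $\Sigma$. Their total probability is $O(2^{n-j}s^{-b})$, which is exponentially small. Consequently, for almost every stable $\gamma$ and all large $n$, there is a prime $p>n$ outside $V$ that is not a return prime and has $v_p(\gamma_n(0))$ odd.

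Let $n'$ be least with $v_p(\gamma_{n'}(0))$ odd. We show by induction that $p$ is unramified in $K_m$ for $m<n'$. This step is clear if $p\nmid\gamma_m(0)$. Otherwise put $c=\theta_m(0)$. No $x_{k,m}$ with $1\le k<m$ is divisible by $p$, since that would give $\gamma_k(0)\equiv\gamma_m(0)\equiv0$. So $\gamma_{m-1}'(c)=\prod_{k=1}^{m-1}2x_{k,m}$ is a $p$-adic unit. At a prime above $p$, exactly one root $\alpha$ of $\gamma_{m-1}$ is therefore congruent to $c$. The valuation of $\alpha-c$ is the even number $v_p(\gamma_m(0))$, which completes the induction.

It follows that $\gamma_{n'}(0)$ is not a square in $K_{n'-1}$. For a stable sequence and $n'\ge2$, this is equivalent to the maximality of level $n'$ [DHHJ, Proposition 2.2]. Since $p>n$, we have $n'\to\infty$ as $n\to\infty$. The assertion for integral sets follows from [HJK+, Theorem 1.4], as in Section 2. ∎

## 6. Finite index representations over $\mathbb Q$

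It remains to prove Proposition 2.4 when $H(\nu)\ge6000$. For large $n$, put
$$\ell=\lfloor n/500\rfloor,\qquad L=5\ell,\qquad d=2^L\asymp2^{n/100},\qquad\kappa=2^{-10n}.$$

Let $F^*$ be the set of points of $\mathcal B$ in the orbit of $F\cup\{0\}$. It is finite by Northcott's theorem. Each $y\in F^*$ is sent out of $\mathcal B$ by some word. Otherwise the points $y^2+c_i$, of which there are $s\ge2^{6000}$, would all be preperiodic for both $x^2+c_1$ and $x^2+c_2$. But two distinct maps of this form have at most $10^{103}$ common preperiodic points, by DeMarco, Krieger and Ye [DKY, Theorem 1.1 and Remark 1.2].

Call a word of length $\ell$ *typical* if it has probability at most $2^{-5500\ell}$ and sends all of $F^*$ out of $\mathcal B$. By the previous paragraph and Hoeffding's inequality, atypical words have exponentially small total probability.

Divide the first $13L$ letters of $\gamma_n$ into *segments* of length $\ell$. We condition on each of these segments, and the word formed by the last $\ell$ letters, being typical. The segments remain independent, and each takes any given value with probability at most $\kappa/2$. Group them into independent, identically distributed *blocks* $w_i=\theta_{(i-1)L+1}\cdots\theta_{iL}$, for $1\le i\le13$.

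**Lemma 6.1.** *A random block $w$ satisfies $\mathbb P(w(y)=y')\le\kappa$ for all $y,y'\in\overline{\mathbb Q}$. For $C,C'$ as in Lemma 3.2, it satisfies $\mathbb P(\Phi_w(C')=C)\le\kappa\deg C$.*

*Proof.* Suppose that the two innermost segments send $y$ into $\mathcal B$. By typicality of the second segment, the orbit avoids $F^*$ throughout the first. Lemma 5.2 shows that $y$ then determines the first segment, so this case has probability at most $\kappa/2$.

Otherwise, after four segments the image of $y$ is either non-integral at a place outside $V$, or has absolute value at least $2^{4^\ell}$ at a place above $V$. By (2.1), the roots of a difference of two distinct segments are integral outside $V$ and have size $\exp(O(2^\ell))$ above $V$. So at most one choice of the fifth segment gives $y'$.

The second claim follows from the first and Lemma 3.2. ∎

For $p\notin V$, let $\pi_p^i$ be the law of $x_{iL,n}$ modulo $p$, viewed as a function on $\mathbb F_p$. The next lemma shows that these laws are spread out on average.

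**Lemma 6.2.** *If $\Pi$ is a set of at most $2^{9n}$ primes outside $V$, then $\sum_{p\in\Pi}\|\pi_p^i\|_2^2\ll d^6$ for $i=2,3$.*

*Proof.* Denote the sum by $A_i$. For independent blocks $w,\tilde w$, put $\psi_p(y)=\mathbb P(w\ne\tilde w,\ w(y)\equiv\tilde w(y))$. Jensen's inequality gives
$$\|\pi_p^{i-1}\|_2^2\le\kappa+\sum_{y\in\mathbb F_p}\pi_p^i(y)\psi_p(y).$$
Hence $A_{i-1}\le1+(A_iB)^{1/2}$, where $B=\sum_{p\in\Pi}\|\psi_p\|_2^2$.

Take two independent differences of blocks. When nonzero, they have leading coefficients that are units outside $V$. So $\|\psi_p\|_2^2$ is at most the expected number of congruent pairs $(\beta,\beta')$, consisting of one root of each nonzero difference.

By Lemma 6.1, pairs with $\beta=\beta'$ contribute at most $d\kappa$ for each $p$. There are at most $d^2$ other pairs. For each of them, $\beta-\beta'$ has degree at most $d^2$ and height $O(d)$, so by (2.2) it vanishes at $O(d^3)$ primes. Thus $B\ll d^5$.

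We now iterate from $A_{13}\le2^{9n}$ at least ten times. This gives $A_i\ll d^52^{9n/1024}\ll d^6$. ∎

*Proof of Proposition 2.4 over $\mathbb Q$.* We construct a small set $\Sigma$, independent of the first segment, that almost always contains every prime dividing both $u(x_{0,n})$ and an earlier $u(x_{0,m})$.

Apply Lemma 3.1 to $g=w_1w_2$, so that $D\ll d^2$. Use the two values $M_0=d^{36}$ and $M_1=2^{4n}$. Then $\#\Sigma(M_0)\ll d^{76}$ and $\#\Sigma(M_1)\le2^{9n}$.

Let $\Sigma'=\{p\notin V:\|\pi_p^3\|_2^2>d^{-11}\}$. Lemma 6.2, applied to subsets of $\Sigma'$, gives $\#\Sigma'\ll d^{17}$. Let $\Sigma''$ be the set of primes dividing a nonzero difference $x_{L,n}-x_{L,m}$ with $3L\le m<n$. Put
$$\Sigma=\Sigma_u\cup\Sigma(M_0)\cup\Sigma'\cup\Sigma''.$$
Then $\#\Sigma\ll n2^{n-L}$, and $\Sigma$ is independent of $w_1$. We bound the probability that $\mathcal E_n$ holds and some $p\notin\Sigma$ divides both $u(x_{0,n})$ and $u(x_{0,m})$.

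**Case (1): $m<3L$.** Fix the first three blocks, with admissible composition. The nonzero numbers $u(x_{0,m})$ then have $O(d^3)$ prime divisors in all. Such a prime divides $u(x_{0,n})$ only if $x_{3L,n}$ lies in one of $O(d^3)$ residue classes. For $p\notin\Sigma'$, Cauchy–Schwarz bounds the probability of this by $O(d^{3/2}d^{-11/2})$. The total is $O(1/d)$.

In the remaining cases, fix $m$ with $3L\le m<n$. Put $z=(x_{2L,n},x_{2L,m})$, which is independent of $g$. On $\mathcal E_n$ we have $z_1\ne z_2$.

**Case (2): $m\geq3L$ and $p\notin\Sigma(M_1)$.** Let $Q$ correspond to $M_1$, so that its degree $E$ is $O(d^22^{2n})$. Let $C$ be the curve $Q=0$ with any diagonal component removed. Apply Lemma 3.3 to $\Phi_{w_3}^{-1}(C)$ and the point $(x_{3L,n},x_{3L,m})$. Lemma 6.1 gives $\eta_0\le E\kappa$ and, applied to $w_4$, gives $\eta_1\le\kappa$. Therefore
$$\mathbb P(z_1\ne z_2,\ Q(z)=0)\ll Ed\,\kappa^{1/2}\ll2^{-2n}.$$
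Since $Dh(z)\ll2^n$, Lemma 3.1 bounds the probability of this case by $O(2^{-n})$.

**Case (3): $m\geq3L$ and $p\in\Pi:=\Sigma(M_1)\setminus\Sigma(M_0)$.** Because $p\notin\Sigma''$, we have $w_2(z_1)\not\equiv w_2(z_2)$. For $y\in\mathbb F_p^2$, put
$$\chi_p(y)=\mathbb P\big(g\text{ is admissible},\ ug(y_1)=ug(y_2)=0,\ w_2(y_1)\ne w_2(y_2)\big).$$
The $\ell^2$-norm of the law of $z$ modulo $p$ is at most that of its first marginal $\pi_p^2$. By Cauchy–Schwarz and Lemma 6.2, the probability of this case is therefore
$$\ll\Big(d^6\sum_{p\in\Pi}\|\chi_p\|_2^2\Big)^{1/2}.\tag{6.1}$$

For admissible $g$, let $Z(g)$ be the set of root pairs $\zeta$ of $ug$ with $w_2(\zeta_1)\ne w_2(\zeta_2)$. For other $g$, let $Z(g)$ be empty. Lifting $y$ to a root pair gives
$$\|\chi_p\|_2^2\le\mathbb E\sum_{\zeta\in Z(g)}\big(\varphi_p(\zeta)+\kappa\big).\tag{6.2}$$
The term $\kappa$ accounts for the one admissible word that has $\zeta_1$ as an exact root after composing with $u$.

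Now let $Q$ correspond to $M_0$, so that its degree $E$ is $O(d^{20})$. Let $\Gamma$ be the image of $Q=0$ under $\Phi_{w_2}$, with any diagonal component removed. It has degree at most $Ed$. If $Q$ vanishes at a point of $Z(g)$, then $w_1$ is admissible and some root pair of $uw_1$ lies on $\Gamma$.

Apply Lemma 3.3 to $\Gamma$ and a uniformly chosen root pair of $uw_1$, left undefined when $w_1$ is not admissible. Lemma 6.1 gives $\eta_0\le E^2d\kappa$. Distinct admissible words give disjoint sets of roots, so $\eta_1\le\kappa$. Thus $Q$ vanishes somewhere on $Z(g)$ with probability $O(D^2Ed\kappa^{1/2})$, which is $O(M_0^{-1/2})$.

There are at most $D^2$ points in $Z(g)$, each of degree at most $D^2$ and bounded height. Summing (6.2) and applying Lemma 3.1, we obtain
$$\sum_{p\in\Pi}\|\chi_p\|_2^2\ll D^5M_0^{-1/2}+D^2\kappa\,\#\Pi\ll d^{-8}.$$
So (6.1) is $O(1/d)$.

Now sum over $m$. Outside an event of probability $O(n/d)$, the event $\mathcal E_n$ forces every prime of odd valuation in $f(x_{0,n})=f\gamma_\ell(x_{\ell,n})$ to lie in $\Sigma$.

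Finally, fix all letters after the first segment. This fixes $\Sigma$ and $x_{\ell,n}$. Since the last $\ell$ letters are typical, $\|x_{\ell,n}\|\gg2^{n-2\ell}$. On the other hand, $2^\ell\#\Sigma\ll n2^{n-4\ell}$. So Lemma 5.1 applies to the distinct irreducible polynomials $f\gamma_\ell$, and it leaves at most $2\#\Sigma+2\le2^n$ admissible choices of $\gamma_\ell$. Their total probability is at most $2^n\kappa$. Hence $\mathbb P(\mathcal E_n)$ is exponentially small. ∎
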